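\documentclass[11pt]{article}
\usepackage{geometry,amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\title{Euclidean domains with a prescribed group of units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every finitely generated field $K$ which is neither finite nor global, we determine the finitely generated subgroups of $K^*$ which are unit groups of Euclidean domains with quotient field $K$, and we prove that the domain can always be chosen norm-Euclidean. In particular, some ring between $\Z[X]$ and $\Q(X)$ is norm-Euclidean and has no units other than $\pm1$.
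\end{abstract}

\noindent{\small\textbf{MSC Classification codes}: 13F07, 13F10, 13F30, 12E25}

\section*{Introduction}

Apart from finite fields, the classical Euclidean domains with finitely many units are
$$\Z,\qquad \F_q[X],\qquad\text{and the rings of integers of }\Q(\sqrt{-d})\text{ for }d=1,2,3,7,11.$$
A shortage of units is the usual reason why a principal ideal domain fails to be Euclidean. This raises the problem of whether the list is complete and, more generally, of which groups of units are compatible with a Euclidean algorithm in a given field. To our knowledge, it was not even known whether a Euclidean domain of characteristic zero with finitely many units can contain a transcendental element. We solve the problem for finitely generated groups of units in all finitely generated fields which are neither finite nor global. Two simple necessary conditions on the discrete valuations of the field turn out to be sufficient, and the number of residue classes modulo an element may then serve as the algorithm. It follows, for instance, that a regular finitely generated domain $B$ of dimension at least $2$ has a Euclidean overring with no new units if and only if $\Pic(B)$ is torsion-free and $B^*$ maps onto $(B/\mm)^*$ for some maximal ideal $\mm$.

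\section{Euclidean domains and their units}\label{sec1}

A domain $R$ is \emph{Euclidean} if there is a map $\varphi$ from $R\setminus\{0\}$ to a well-ordered set such that, for every $b\neq0$, each non-zero class modulo $b$ contains an element $r$ with $\varphi(r)<\varphi(b)$. We call $R$ \emph{norm-Euclidean} if the rings $R/bR$ are finite for $b\ne0$ and one may take $\varphi(b)=\#(R/bR)$.

For subrings of global fields, the role of the units is well understood. The case of finitely many units goes back to Motzkin \cite{Mot} and Samuel \cite{Sam}. A principal ring of $S$-integers with infinitely many units is Euclidean, by work of Queen \cite{Que}, Weinberger \cite{Wei} and Lenstra \cite{Len}, which assumes the generalized Riemann hypothesis for number fields.

Less is known in other fields. Goldman \cite{Gol} constructed Dedekind domains with finite residue fields and finitely generated unit group whose quotient field is not global. Dedekind domains with prescribed class groups or residue fields are obtained in \cite{EH,Hei,Per}. The closest work to ours is that of Heinzer and Roitman \cite{HR}, on a question of Hajja. They construct principal ideal domains of infinite transcendence degree whose only unit is $1$, and they prove that a Euclidean domain with this property is $\F_2$ or $\F_2[X]$, provided that it is finitely generated as a ring.

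\medskip

\noindent{\bf Notation}. Throughout, $K$ is a finitely generated field which is neither finite nor global. We denote its prime field by $k$ and its prime ring by $k^\circ$. Thus the transcendence degree of $K$ over $k$ is at least $1$ in characteristic $0$, and at least $2$ otherwise. A ring is \emph{finitely generated} if it is so as a $\Z$-algebra.

A \emph{valuation} is always a discrete valuation $v$ of $K$ with $v(K^*)=\Z$. Its ring, maximal ideal, residue field and completion are $\OO_v$, $\mm_v$, $\kappa(v)$ and $K_v$. If $\kappa(v)$ is finite, we say that $v$ is \emph{residually finite} and we put $N(v)=\#\kappa(v)$. Local fields are non-archimedean with finite residue field.

We fix a finitely generated subring $B$ of $K$, whose quotient field may be smaller than $K$. For a subgroup $G$ of $K^*$, we set
$$\V(G)=\{v\mid v\geq0\text{ on }B,\ v=0\text{ on }G\}.$$

We consider two conditions on $G$, both relative to $B$.
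\begin{itemize}
\item[(F)] For every prime number $\ell$, each $f\in K^*$ such that $\ell\mid v(f)$ for all $v\in\V(G)$ belongs to $G\cdot K^{*\ell}$.
\item[(M)] For some $w\in\V(G)$, the reduction map $G\to\kappa(w)^*$ is onto.
\end{itemize}
The second one is Motzkin's condition \cite{Mot}. A field with a finitely generated multiplicative group is finite. Hence, if $G$ is finitely generated, the valuation in (M) is residually finite.

\begin{Prop}\label{nec}
Let $R\supseteq B$ be a domain with quotient field $K$ such that $R^*$ is finitely generated. If $R$ is factorial, then $R^*$ satisfies {\rm(F)}. If $R$ is Euclidean, then $R^*$ satisfies {\rm(F)} and {\rm(M)}.
\end{Prop}

\begin{proof}
If $R$ is factorial, the valuations attached to its prime elements lie in $\V(R^*)$, and (F) follows from unique factorization. Assume that $R$ is Euclidean, and hence factorial. It is not a field, since $K^*$ is not finitely generated. Choose a non-zero non-unit $b$ with $\varphi(b)$ minimal. Every non-zero class modulo $b$ contains a unit. So $b$ is prime, and the $b$-adic valuation satisfies (M).
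\end{proof}

Our purpose is to prove the converse. Section~\ref{sec2} collects the classical theorems that we use. Section~\ref{sec3} produces many residually finite valuations, and Section~\ref{sec4} produces prime elements with given behaviour at finitely many of them (Proposition~\ref{primes}). In Section~\ref{sec5} we choose valuations and prime elements alternately, and obtain the main result (Theorem~\ref{main}). Section~\ref{sec6} translates the two conditions into geometric terms (Theorem~\ref{geom}) and treats domains with finitely many units.

\section{Preliminaries on finitely generated rings}\label{sec2}

We begin with a finiteness theorem of Roquette.

\begin{Prop}\emph{(\cite[Chap.~2, \S7]{Lang})}\label{Roq}
The group of units and the divisor class group of a normal finitely generated domain are finitely generated.
\end{Prop}

\begin{Def}
A \emph{model} is a finitely generated factorial domain $A$ which contains $B$ and has quotient field $K$.
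\end{Def}

Every finitely generated subgroup $G$ of $K^*$ lies in the unit group of a model. Indeed, take a finitely generated ring with quotient field $K$ which contains $B$ and $G$. Its normalization is finitely generated and, by Proposition~\ref{Roq}, becomes factorial after inverting one element. Conversely, the unit group of a model is finitely generated, and it satisfies (F) by Proposition~\ref{nec}.

\begin{Lem}\label{dual}
Let $A$ be a model and let $G\subseteq A^*$ satisfy {\rm(F)}. Then $A^*/G$ is free, and the valuations of $\V(G)$ generate $\Hom(A^*/G,\Z)$.
\end{Lem}

\begin{proof}
Put $\Gamma=A^*/G$. An element of $K^*$ with a positive power in $A^*$ lies in $A^*$. Thus (F) implies that an element of $\Gamma$ which is sent into $\ell\Z$ by all $v\in\V(G)$ belongs to $\ell\Gamma$. In particular, the torsion subgroup of $\Gamma$ is divisible. Being finite, it is trivial.

If the valuations generated a proper subgroup of $\Hom(\Gamma,\Z)$, they would lie in a subgroup of prime index $\ell$. Such a subgroup has the form $\{\chi\mid\chi(\gamma)\in\ell\Z\}$ with $\gamma\notin\ell\Gamma$, which is a contradiction.
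\end{proof}

We also need N\'eron's desingularization theorem and an integral form of Hilbert's irreducibility theorem.

\begin{Prop}\emph{(N\'eron, see \cite[\S4]{Art})}\label{Ner}
Let $\Lambda_0\subseteq\Lambda$ be discrete valuation rings with a common uniformizer. If the extensions of quotient fields and of residue fields are separable, then $\Lambda$ is a filtered inductive limit of smooth $\Lambda_0$-algebras.
\end{Prop}

\begin{Prop}\emph{(\cite[Prop.~13.4.1]{FJ}, \cite[\S4]{BDN})}\label{Hil}
Let $Z$ be $\Z$ or $\F_p[z]$, with quotient field $Q$. Let $P\in Q[T,Y_1,\dots,Y_n]$ be irreducible and of positive degree in $Y=(Y_1,\dots,Y_n)$. Then $P(c,Y)$ is irreducible over $Q$ for infinitely many $c\in Z$.
\end{Prop}

Substituting $c_0+mT$ for $T$, we see that these $c$ may be taken in any given class modulo a non-zero $m\in Z$.

\section{Valuations with finite residue fields}\label{sec3}

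We obtain residually finite valuations by embedding $K$ into local fields. For $K=\Q(X)$, this amounts to evaluating rational functions at transcendental $p$-adic numbers.

\subsection{Specialization to local fields}

Let $C$ be a finitely generated ring with quotient field $K$. As $k$ is perfect, $C[1/\delta]$ is smooth over $k^\circ$ for some non-zero $\delta\in C$.

\begin{Lem}\label{perturb}
Let $C$ and $\delta$ be as above, let $E$ be a local field with the same characteristic as $K$, and let $\phi:C\to E$ be a homomorphism with $\phi(\delta)\neq0$. There are embeddings $K\to E$ which are arbitrarily close to $\phi$ on a given finite set of generators of $C$.
\end{Lem}

\begin{proof}
Near the point $\phi$, the variety $\mathrm{Spec}(C\otimes k)$ has an \'etale map to $\mathbb A^d_k$. By the inverse function theorem, this map identifies a neighbourhood of $\phi$ in the space of $E$-points with an open subset of $E^d$. Balls of $E$ are uncountable, so the tuples which are algebraically independent over $k$ are dense in $E^d$. An $E$-point above such a tuple is an injective homomorphism.
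\end{proof}

\begin{Lem}\label{closed}
Let $\mathcal X$ be an integral scheme of finite type over $\Z$ with function field $K$, and let $x$ be a regular closed point of $\mathcal X$. Some valuation $w$ has center $x$ and residue field $\kappa(x)$.
\end{Lem}

\begin{proof}
Let $\mathrm{Spec}(C)$ be an affine neighbourhood of $x$ and choose $\delta$ as above. In characteristic $0$, multiply $\delta$ by the characteristic of $\kappa(x)$.

The regular local ring $\OO=\OO_{\mathcal X,x}$ has a prime ideal $\pp\not\ni\delta$ such that $\OO/\pp$ is a discrete valuation ring. This is clear if $\dim\OO=1$. Otherwise, let $y_1,y_2$ be part of a regular system of parameters. The elements $y_2+y_1^n$ $(n\geq1)$ generate distinct primes of height one with regular quotients. One of them does not contain $\delta$, and we conclude by induction on the dimension.

The completion of $\OO/\pp$ is the ring of integers $\OO_E$ of a local field $E$ with residue field $\kappa(x)$ and with the same characteristic as $K$. By Lemma~\ref{perturb}, some embedding $K\to E$ sends $C$ into $\OO_E$ and induces the given map $C\to\kappa(x)$. Restrict the valuation of $E$ to $K$ and normalize it.
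\end{proof}

\begin{Prop}\label{approx}
Let $v$ be a valuation and let $H$ be a finitely generated subgroup of $K^*$. Some residually finite valuation agrees with $v$ on $H$.
\end{Prop}

\begin{proof}
Let $\pi$ be a uniformizer of $v$, and choose generators $h_1,\dots,h_r$ of $H$ in $\OO_v$. Let $C_0\subseteq\OO_v$ be a finitely generated ring with quotient field $K$ which contains these elements and $\pi$. Choose a non-zero $h_0\in C_0$ such that $C_0[1/h_0]$ is smooth over $k^\circ$, and put
$$C=C_0\big[(h_i\pi^{-v(h_i)})^{\pm1}\mid 0\leq i\leq r\big]\subseteq\OO_v .$$
Then $C[1/\pi]$ is a localization of $C_0[1/h_0]$, so it is smooth.

It suffices to find a local field $E$ with the same characteristic as $K$ and a homomorphism $C\to\OO_E$ which sends $\pi$ to a uniformizer. Indeed, by Lemma~\ref{perturb} it may then be taken injective, and the resulting valuation takes the value $v(h_i)$ at $h_i$. There are two cases.

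\smallskip

$\bullet$ \emph{$v$ is trivial on $k$.} The extension $K/k(\pi)$ is separable because, in characteristic $p$, the element $\pi$ is not a $p$-th power. So Proposition~\ref{Ner} applies to $k[\pi]_{(\pi)}\subseteq\OO_v$. After clearing denominators, it gives a $k^\circ[\pi]$-homomorphism from $C$ to a smooth $k^\circ[\pi]$-algebra $D$ with $D/\pi D\neq0$. Let $\F$ be the residue field of a maximal ideal of $D/\pi D$; it is finite. In positive characteristic, take $\OO_E=\F[[\pi]]$. In characteristic $0$, take the ring of Witt vectors $\OO_E=W(\F)$, with $\pi$ acting as the characteristic of $\F$. By smoothness and Hensel's lemma, $D\to\F$ lifts to a $k^\circ[\pi]$-homomorphism $D\to\OO_E$.

\smallskip

$\bullet$ \emph{$k=\Q$ and $v(p)>0$ for a prime $p$.} Embed $\OO_v$ in a complete discrete valuation ring $\Lambda$ with uniformizer $\pi$ and perfect residue field $\kappa$ \cite[Thm.~29.1]{Mat}. Then $\Lambda=W(\kappa)[T]/(P)$, where $T$ corresponds to $\pi$ and
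$$P=T^e+p(a_{e-1}T^{e-1}+\dots+a_0),\qquad a_0\in W(\kappa)^*$$
\cite[I \S6, II \S5]{Ser}. Choose a finitely generated ring $C'\subseteq W(\kappa)$ which contains the $a_i$ and $1/a_0$, and such that $C\subseteq C'[T]/(P)$. Proposition~\ref{Ner} applied to $\Z_{(p)}\subseteq W(\kappa)$, followed by Hensel's lemma, gives a homomorphism $C'\to W(\F)$ with $\F$ finite of characteristic $p$. It sends $P$ to an Eisenstein polynomial $P'$, and we take $\OO_E=W(\F)[T]/(P')$.
\end{proof}

\subsection{Deformation of a valuation}

The next statement has no counterpart in a global field.

\begin{Prop}\label{deform}
Let $w$ be a residually finite valuation and let $H$ be a finitely generated subgroup of $K^*$.
\begin{itemize}
\item[$(i)$] There are infinitely many valuations $u$ which agree with $w$ on $H$ and admit an isomorphism $\kappa(u)\simeq\kappa(w)$ matching the residues of the elements of $H\cap\OO_w^*$.
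\item[$(ii)$] There are residually finite valuations $u$ which agree with $w$ on $H$ and have $N(u)$ arbitrarily large.
\end{itemize}
\end{Prop}

\begin{proof}
Let $p$ be the characteristic of $\kappa(w)$ and let $x_1,\dots,x_d$ be a separating transcendence basis of $K/k$. In positive characteristic we have $d\geq2$, and we take for $x_1$ a uniformizer of $w$, which is possible since a uniformizer is not a $p$-th power. Put $K_0=k(x_1,\dots,x_{d-1})$. Put $E_0=\Q_p$ in characteristic $0$, and $E_0=\F_p((x_1))$ otherwise. Let $E$ be a finite unramified extension of $K_w$. It is finite and separable over $E_0$.

By the implicit function theorem, every $y\in E$ which is close enough to $x_d$ and transcendental over $K_0$ determines a $K_0$-embedding $\iota_y:K\to E$ such that
$$\iota_y(x_d)=y\qquad\text{and}\qquad\iota_y(h)/h\in1+\mm_E\quad(h\in H).$$
Here it is enough to impose the last condition on generators of $H$. Infinitely many such $y$ satisfy $E_0(y)=E$. Indeed, $E/E_0$ has finitely many proper intermediate fields, each closed with empty interior, and only countably many elements are algebraic over $K_0$.

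For these $y$, the field $\iota_y(K)$ is dense in $E$. So $\iota_y$ induces a valuation $u_y$ with completion $E$, and $u_y=w$ on $H$. If $u_y=u_{y'}$, then $\iota_{y'}\iota_y^{-1}$ extends to an $E_0$-automorphism of $E$ which sends $y$ to $y'$. Hence we obtain infinitely many valuations. Taking $E=K_w$ gives $(i)$, and taking $E$ of large degree gives $(ii)$.
\end{proof}

\section{Prime elements with prescribed local behaviour}\label{sec4}

In this section $A$ is a model, and $S$ is a non-empty finite set of residually finite valuations, none of which is non-negative on $A$. We put $K_S=\prod_{v\in S}K_v$ and denote by $\OO_S$ the product of the rings of integers of the $K_v$.

\begin{Lem}\label{small}
There is a non-zero $z\in A$ with $v(z)>0$ for all $v\in S$, such that $z\in\Z$ in characteristic $0$ and $z\notin K^p$ in characteristic $p$.
\end{Lem}

\begin{proof}
In characteristic $0$, take the product of the residue characteristics. In characteristic $p$, let $x,y\in A$ be algebraically independent over $\F_p$. The polynomials in $x,y$ of degree at most $n$ form an $\F_p$-space of dimension greater than $n^2/2$. Their valuations at $S$ are bounded below by a constant times $-n$, so their classes modulo the elements of positive valuation span a space of dimension $O(n)$. For large $n$, some non-zero polynomial therefore has positive valuation at every $v\in S$. Extract $p$-th roots as long as possible. This process stops, and the roots lie in $A$ because $A$ is normal.
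\end{proof}

\noindent{\bf Notation}. We put $Z=k^\circ[z]$, which is $\Z$ or $\F_p[z]$, and we denote its quotient field by $Q$. Then $Z\subseteq A\cap\OO_S$, and $K/Q$ is separable of positive transcendence degree.

\begin{Lem}\label{dense}
Every coset of a non-zero ideal of $A$ is dense in $K_S$.
\end{Lem}

\begin{proof}
Multiplication by a non-zero element of $A$ is a homeomorphism of $K_S$. So it suffices to show that the closure $\overline A$ of $A$ is $K_S$.

Let $\overline Z$ be the closure of $Z$. Then $\OO_S$ is a finite $\overline Z$-module, $\overline Z[1/z]$ is a finite product of local fields, and $K_S=\OO_S[1/z]$ is a finite algebra over this product. Its subalgebra $\overline A[1/z]$ is therefore closed and Artinian. Being Artinian, it contains the inverses of the non-zero elements of $A$, and hence $K$. By weak approximation, $\overline A[1/z]=K_S$. It follows that $z^n\OO_S\subseteq\overline A$ for some $n$.

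Thus $\overline A$ contains a neighbourhood of $0$ in each factor $K_v$. Multiplying by the powers of an element of $A$ with negative valuation at $v$, we see that it contains the whole factor.
\end{proof}

We now replace arbitrary elements by prime ones. As in \cite{BDKN}, we combine Hilbert's theorem with congruences which remove the fixed divisors.

\begin{Prop}\label{primes}
Let $\mm$ be a maximal ideal of $A$, let $\xi\in(A/\mm)^*$, and let $\mathcal W$ be a non-empty open subset of $K_S$. Infinitely many pairwise non-associated prime elements of $A$ lie in $\mathcal W$ and have class $\xi$ modulo $\mm$.
\end{Prop}

\begin{proof}
By Lemma~\ref{dense}, there is $a\in A\cap\mathcal W$ of class $\xi$. We look for primes of the form $a+bc$ with $c\in Z$. Call a prime element of $A$ \emph{vertical} if it divides a prime of $Z$. Primes are counted up to units.

\smallskip

\emph{Choice of $b$.} Let $L$ be the finite set of primes of $Z$ which have a common factor with $a$ in $A$. Let $h$ be the product of the primes of $A$ which divide some $\ell\in L$ and do not divide $a$. Consider the elements $y\in A$ such that
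\begin{equation}\label{condy}
1-ay\in\mm\qquad\text{and}\qquad v(1-ay)\geq n\quad(v\in S),
\end{equation}
and put $b=h(1-ay)$. Such $y$ exist by Lemma~\ref{dense}. The elements $a$ and $b$ have no common factor, and $b\in\mm$. We fix $n$ so large that $a+b\,\OO_S\subseteq\mathcal W$ for all these $y$. Then every $a+bc$ with $c\in Z$ lies in $\mathcal W$ and has class $\xi$.

We may also require that $d(b/a)\neq0$ in $\Omega^1_{K/Q}$. Indeed, the solutions of (\ref{condy}) form a coset of a non-zero module $J$ over the ring $A\cap\OO_S$. This ring has quotient field $K$, since inverting $z$ in it gives $A[1/z]$. So it contains an element $s$ with $ds\neq0$. For a non-zero $j\in J$, the differentials $d(hj)$ and $d(hsj)$ cannot both vanish. As $b/a=h/a-hy$, one of $y$, $y+j$, $y+sj$ has the required property.

\smallskip

\emph{Vertical factors.} Put $t=-a/b$. Since $dt\neq0$, the element $t$ belongs to a separating transcendence basis of $K/Q$. By generic freeness, $A[1/b,1/\psi]$ is flat over the polynomial ring $Z[t]$ for some non-zero $\psi\in Z[t]$.

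Suppose that a prime $g$ of $A$ divides a prime $\ell$ of $Z$ and some $a+bc$. Then $g\nmid b$, and the height one prime $gA[1/b]$ lies over the height two prime $(\ell,t-c)$ of $Z[t]$. By going-down, it must contain $\psi$. So only finitely many such $g$ exist. Let $L'$ be the finite set of the corresponding $\ell$. We restrict $c$ by the congruences
\begin{equation}\label{condc}
c\equiv1\pmod\ell\quad(\ell\in L),\qquad c\equiv0\pmod\ell\quad(\ell\in L'\setminus L).
\end{equation}
A prime factor of $\ell\in L$ divides exactly one of $a$ and $b$, and a prime factor of $\ell\notin L$ does not divide $a$. Hence, under (\ref{condc}), $a+bc$ has no vertical factor.

\smallskip

\emph{Other factors.} By the primitive element theorem, $K$ is the quotient field of a ring $D=Q[T,Y_1,\dots,Y_r]/(P)$, where $T$ corresponds to $t$, and $P$ is irreducible and of positive degree in $Y$. Let $A_Q=A\otimes_ZQ$. The finitely generated $Q$-algebras $A_Q$ and $D$ have the same quotient field. So $A_Q[1/e]=D[1/e']$ for some non-zero $e\in bA$ and $e'\in D$.

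By Proposition~\ref{Hil}, the element $t-c$ is prime in $D$ for infinitely many $c$ satisfying (\ref{condc}). Only finitely many of these primes divide $e'$. For the other $c$, the element $a+bc=-b(t-c)$ is prime in $A_Q[1/e]$.

Finally, a non-vertical prime of $A$ divides $a+bc$ for at most one $c$, since otherwise it would divide both $b$ and $a$. After discarding finitely many more $c$, the element $a+bc$ is thus coprime to $e$. Having no vertical factor, it is prime in $A$. By the same observation, distinct $c$ give non-associated primes.
\end{proof}

\section{Euclidean domains as intersections of valuation domains}\label{sec5}

We now fix a finitely generated subgroup $U$ of $K^*$. The domain with unit group $U$ will be the intersection of countably many valuation rings, chosen finitely many at a time.

\subsection{Finite stages}

For an effective divisor $D=\sum n_v\,v$ supported on finitely many residually finite valuations, we put
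$$\OO/D=\prod_v\OO_v/\mm_v^{n_v},\qquad N(D)=\#(\OO/D)=\prod_vN(v)^{n_v}.$$

\begin{Def}\label{stage}
A \emph{stage} is a triple $(S,G,w)$ such that:
\begin{itemize}
\item[$(a)$] $S$ is a finite set of residually finite valuations in $\V(U)$;
\item[$(b)$] $G\supseteq U$ is a subgroup of $K^*$ which satisfies (F), and the map $\dv_S:f\mapsto(v(f))_{v\in S}$ induces an isomorphism $G/U\to\Z^S$;
\item[$(c)$] $w\in\V(G)$ is residually finite, and $N(w)>N(v)$ for all $v\in S$.
\end{itemize}
We write $G^+$ for the set of $r\in G$ with $\dv_S(r)\geq0$, and $N(r)=N(\dv_S(r))$ for such $r$. The stage is \emph{Euclidean} if, moreover:
\begin{itemize}
\item[$(d)$] for every effective divisor $D\neq0$ supported on $S\cup\{w\}$ with $N(D)\leq N(w)$, each unit of $\OO/D$ is the class of some $r\in G^+$ with $N(r)<N(D)$.
\end{itemize}
A stage $(S',G',w')$ \emph{extends} $(S,G,w)$ if $S\subseteq S'$, $G\subseteq G'$, $N(w)<N(w')$, and the valuations of $S'\setminus S$ vanish on $G$.
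\end{Def}

In an extension, $G^+\subseteq G'^+$ and the elements of $G^+$ keep their norm. The valuation $w$ is held in reserve. At the next stage we use a large number of deformations of $w$ to create prime elements of norm $N(w)$. These will be the remainders for all divisors whose norm lies between $N(w)$ and $N(w')$.

\begin{Prop}\label{step}
Let $(S,G,w)$ be a stage and let $f\in K^*$. There is a stage $(S',G',w')$ which extends it and has the following properties.
\begin{itemize}
\item[$(i)$] $f\in G'$.
\item[$(ii)$] For every effective divisor $D\neq0$ supported on $S'\cup\{w'\}$ with $N(D)\leq N(w')$, each unit of $\OO/D$ is the class of some $r\in G'^+$ with $N(r)=N(w)$.
\item[$(iii)$] If $(S,G,w)$ is Euclidean, so is $(S',G',w')$.
\end{itemize}
\end{Prop}

\begin{proof}
Put $q=N(w)$. Choose a model $A$ such that $A^*$ contains $G$, $f$ and a uniformizer of $w$. Let $H$ be the group generated by $A^*$ and a finite set of non-zero generators of $B$. A valuation which agrees on $H$ with a member of $\V(G)$ is again in $\V(G)$.

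\smallskip

\emph{Choice of the valuations.} By Lemma~\ref{dual}, some finite set $T\subseteq\V(G)$ generates $\Hom(A^*/G,\Z)$. We may assume that no member of $T$ vanishes on $A^*$. By Propositions~\ref{approx} and \ref{deform}$(ii)$, we may also assume that each $v\in T$ is residually finite with $N(v)>q$.

The groups $G/U$ and $A^*/G$ are free, and $S$ and $T$ generate their respective duals. So $A^*/U$ is free and $S\cup T$ generates its dual. Therefore $\dv_{S\cup T}$ identifies $A^*/U$ with a direct summand of $\Z^{S\cup T}$. Write
\begin{equation}\label{split}
\Z^{S\cup T}=\dv_{S\cup T}(A^*)\oplus\Z d_1\oplus\dots\oplus\Z d_s ,
\end{equation}
where $d_1,\dots,d_s$ is a basis of a complement.

The regular locus of $\mathrm{Spec}(A)$ has infinitely many closed points, and only finitely many of them have a residue field of given size. By Lemma~\ref{closed}, there is thus a valuation $w'$ centered at a maximal ideal $\mm$ of $A$, with $\kappa(w')=A/\mm$, such that $q'=N(w')$ exceeds $q$ and all $N(v)$ for $v\in T$.

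Only now do we choose a large integer $m$, and a set $C$ of $m$ valuations given by Proposition~\ref{deform}$(i)$ for $w$ and $H$. Put $S'=S\cup T\cup C$. This union is disjoint, since the norms in the three sets are respectively $<q$, $>q$ and $=q$. No member of $S'$ vanishes on $A^*$, so none is non-negative on $A$. Hence Proposition~\ref{primes} applies to $A$ and $S'$.

\smallskip

\emph{Choice of the residues.} For each $u\in C$ choose, uniformly and independently, an element
$$x_u\in\kappa(w')^*\times\prod_{v\in S'\setminus\{u\}}(\OO_v/\mm_v^{q'})^* .$$
Let $D$ be as in $(ii)$. The sum of its coefficients is at most $q'$, and the coefficient of $w'$ is at most $1$. So there are at most $(\#S'+2)^{q'}$ such divisors. Moreover, at least $m-q'$ members $u$ of $C$ lie outside the support of $D$, and for these the image of $x_u$ is uniformly distributed in $(\OO/D)^*$, a group of order at most $q'$. The probability that some unit of some $\OO/D$ is not among these images is therefore at most
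$$q'\,(\#S+\#T+m+2)^{q'}\,(1-1/q')^{m-q'}.$$
This is less than $1$ for large $m$. We fix $m$, $C$ and the $x_u$ so that no unit is missed.

\smallskip

\emph{Choice of the primes.} By Proposition~\ref{primes}, there are pairwise non-associated prime elements $g_1,\dots,g_s$ and $\pi_u$ $(u\in C)$ of $A$, all outside $\mm$, such that
\begin{itemize}
\item $\dv_{S\cup T}(g_i)=d_i$;
\item $u(\pi_u)=1$, and $\pi_u$ is a unit at $w'$ and at every $v\in S'\setminus\{u\}$, with residues given by $x_u$.
\end{itemize}
Let $A'$ be the model obtained from $A$ by inverting these elements, and put $G'=A'^*$. This group satisfies (F) and contains $G$ and $f$. It is the direct product of $A^*$ and the free abelian group on the $g_i$ and the $\pi_u$. As $\dv_{S'}(\pi_u)$ is the basis vector of index $u$, it follows from (\ref{split}) that $G'/U\to\Z^{S'}$ is an isomorphism. The valuation $w'$ is non-negative on $A'$, and so lies in $\V(G')$.

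Thus $(S',G',w')$ is a stage extending $(S,G,w)$. It satisfies $(i)$, and it satisfies $(ii)$ with $r$ among the $\pi_u$.

\smallskip

\emph{Proof of $(iii)$.} Let $D$ be as in $(ii)$. If $N(D)>q$, condition $(d)$ for $D$ follows from $(ii)$. If $N(D)\leq q$, then either $D$ is supported on $S$, or $D$ is a single valuation $u\in C$. In the first case we use condition $(d)$ of the given stage. In the second case we use that condition for the divisor $w$, together with the isomorphism $\kappa(u)\simeq\kappa(w)$, which matches the residues of the elements of $G$.
\end{proof}

\subsection{Passage to the limit}

\begin{Thm}\label{main}
Let $K$ be a finitely generated field which is neither finite nor global, let $B$ be a finitely generated subring of $K$, and let $U$ be a finitely generated subgroup of $K^*$. The following assertions are equivalent:
\begin{itemize}
\item[$(i)$] some Euclidean domain $R\supseteq B$ with quotient field $K$ has $R^*=U$;
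\item[$(ii)$] some norm-Euclidean domain $R\supseteq B$ with quotient field $K$ has $R^*=U$;
\item[$(iii)$] $U$ satisfies {\rm(F)} and {\rm(M)}.
\end{itemize}
\end{Thm}

\begin{proof}
In view of Proposition~\ref{nec}, we only have to prove that $(iii)$ implies $(ii)$. If $w_0$ is given by (M), then $(\emptyset,U,w_0)$ is a Euclidean stage. Enumerate the countable group $K^*$ and apply Proposition~\ref{step} repeatedly. We obtain Euclidean stages $(S_n,G_n,w_n)$, each extending the previous one, with $\bigcup_nG_n=K^*$ and $N(w_n)\to\infty$. Put
$$S_\infty=\bigcup_nS_n,\qquad R=\bigcap_{v\in S_\infty}\OO_v .$$
The valuations of $S_\infty\setminus S_n$ vanish on $G_n$. So the divisor map $\dv$ is an isomorphism from $K^*/U$ onto the free abelian group on $S_\infty$, and $R\setminus\{0\}=\bigcup_nG_n^+$. Consequently $R$ is a factorial domain with quotient field $K$, which contains $B$ and has $R^*=U$. Its prime elements $\pi_v$ correspond to the $v\in S_\infty$, and $R_{(\pi_v)}=\OO_v$. The norms of the stages define a multiplicative function $N$ on $R\setminus\{0\}$.

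Let $a,b\in R$, with $b\neq0$ and $b\nmid a$. Write $a=ca'$ and $b=cb'$, where $a'$ and $b'$ have no common factor. Then $D=\dv(b')$ is non-zero, and $a'$ is a unit in $\OO/D$. For large $n$, the divisor $D$ is supported on $S_n$ and $N(D)\leq N(w_n)$. So some $r\in G_n^+$ has the same class as $a'$ in $\OO/D$ and satisfies $N(r)<N(b')$. The element $(a'-r)/b'$ has non-negative valuation at every $v\in S_\infty$, and hence lies in $R$. Therefore
$$a\equiv cr\pmod{bR},\qquad N(cr)<N(b).$$
Thus $R$ is Euclidean for $N$. In particular it is principal, so that $R/\pi_vR=\kappa(v)$ for all $v\in S_\infty$, and $N(b)=\#(R/bR)$ for all $b\neq0$.
\end{proof}

The same construction isolates the meaning of condition (F).

\begin{Prop}\label{pid}
The group $U$ satisfies {\rm(F)} if and only if it is the unit group of a factorial domain $R\supseteq B$ with quotient field $K$. In that case $R$ may be chosen principal, with finite residue fields.
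\end{Prop}

\begin{proof}
Necessity is part of Proposition~\ref{nec}. Assume (F). Lemma~\ref{dual}, applied to a model with $A^*\supsetneq U$, shows that $\V(U)$ is not empty. By Proposition~\ref{approx}, it contains a residually finite valuation $w_0$. Starting from the stage $(\emptyset,U,w_0)$, we obtain as above a factorial domain $R$ with $R^*=U$.

Let $a,b\in R$ be non-zero non-units with no common factor. By Proposition~\ref{step}$(ii)$, the inverse of $a$ in $\OO/\dv(b)$ is the class of some $r\in R$. Then $ar-1\in bR$. So $R$ is a factorial B\'ezout domain, and hence principal. Its residue fields are the $\kappa(v)$ for $v\in S_\infty$.
\end{proof}

\begin{Rem}
Theorem~\ref{main} does not extend to global fields. The ring $\Z[\sqrt{14}]$ is Euclidean \cite{Har} but not norm-Euclidean, and each of its proper overrings has new units. Note also that the domains of Theorem~\ref{main} are never finitely generated as rings, since a finitely generated domain of dimension one has a global quotient field.
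\end{Rem}

\section{Euclidean overrings with no new units}\label{sec6}

When $K$ is the function field of a suitable regular scheme, both conditions can be read on that scheme. The next statement covers in particular affine schemes and schemes which are proper over $\Z$.

\begin{Thm}\label{geom}
Let $\mathcal X$ be a regular integral scheme of dimension at least $2$, with function field $K$. Assume that $B=\OO(\mathcal X)$ is finitely generated and that $\mathcal X$ is proper over $B$. There is a Euclidean domain $R\supseteq B$ with quotient field $K$ and $R^*=B^*$ if and only if
\begin{itemize}
\item[$(a)$] $\Pic(\mathcal X)$ is torsion-free, and
\item[$(b)$] $B^*\to\kappa(x)^*$ is onto for some closed point $x$ of $\mathcal X$.
\end{itemize}
In that case $R$ may be chosen norm-Euclidean.
\end{Thm}

\begin{proof}
The ring $B$ is normal, so $B^*$ is finitely generated. By the valuative criterion, $\V(B^*)$ is the set of valuations which have a center on $\mathcal X$. We show that, for $B^*$, condition (F) is equivalent to $(a)$ and condition (M) to $(b)$. Theorem~\ref{main} then applies.

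Assume $(a)$. If $\ell\mid v(f)$ for all $v\in\V(B^*)$, then the divisor of $f$ on $\mathcal X$ has the form $\ell D$. By $(a)$, $D$ is the divisor of some $g$, and $f/g^\ell\in B^*$. Conversely, assume (F) and let $\ell D$ be the divisor of $f$, with $\ell$ prime. As $D$ is principal near the center of any $v\in\V(B^*)$, we have $\ell\mid v(f)$. So $f\in B^*g^\ell$ for some $g$, and $D$ is the divisor of $g$.

If $w$ satisfies (M) and has center $x$, then the subfield $\kappa(x)$ of $\kappa(w)$ contains the image of $B^*$. So $\kappa(x)=\kappa(w)$ is finite, $x$ is closed, and $(b)$ holds. The converse follows from Lemma~\ref{closed}.
\end{proof}

\begin{Ex}
Let $B=\Z[X_1,\dots,X_n]$ with $n\geq1$. Then $\Pic(B)=0$, and $\F_2$ is a residue field of $B$. So $B$ has a norm-Euclidean overring whose only units are $\pm1$.
\end{Ex}

\begin{Cor}
Every finitely generated field which is neither finite nor global is the quotient field of a norm-Euclidean domain with a finitely generated group of units.
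\end{Cor}

\begin{proof}
Take a model $A$, a maximal ideal $\mm$ at which $A$ is regular, and $a\in A$ whose class generates $(A/\mm)^*$. Apply Theorem~\ref{geom} to $\mathrm{Spec}(A[1/a])$.
\end{proof}

We return to the problem of the introduction. A Euclidean domain with quotient field $K$ is integrally closed, so it contains the finite group $\mu(K)$ of roots of unity of $K$. If it has finitely many units, its unit group is therefore $\mu(K)$. Taking $B=k^\circ$ in Theorem~\ref{main}, so that $\V(\mu(K))$ is the set of all valuations, we obtain the following answer.

\begin{Cor}\label{finite}
The field $K$ is the quotient field of a Euclidean domain with finitely many units if and only if
\begin{itemize}
\item[$(a)$] for each prime $\ell$, every element of $K^*$ all of whose valuations are divisible by $\ell$ lies in $\mu(K)K^{*\ell}$, and
\item[$(b)$] $\mu(K)\to\kappa(w)^*$ is onto for some valuation $w$.
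\end{itemize}
In that case the domain may be chosen norm-Euclidean.
\end{Cor}

\begin{Cor}
Let $F$ be a number field and let $n\geq1$. Then $F(X_1,\dots,X_n)$ is the quotient field of a Euclidean domain with finitely many units if and only if $F=\Q$ or $F=\Q(\sqrt{-d})$ with $d\in\{1,2,3,7,11\}$.
\end{Cor}

\begin{proof}
Such a domain contains the ring of integers $\OO_F$. So $F$ must be $\Q$ or imaginary quadratic, and the unit group must be $\OO_F^*$. Apply Theorem~\ref{geom} to $\mathbb P^n_{\OO_F}$, whose Picard group is $\Z\oplus\Pic(\OO_F)$. The two conditions say that $\OO_F$ is principal and that $\OO_F^*$ maps onto $(\OO_F/\pp)^*$ for some maximal ideal $\pp$.

They hold for the six listed fields, whose rings of integers are Euclidean. Conversely, for squarefree $d\neq1,3$ the only units are $\pm1$, so the conditions require an element of norm $2$ or $3$. This forces $d\in\{2,7,11\}$.
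\end{proof}

\begin{Cor}\label{variety}
Let $V$ be a smooth, projective, geometrically irreducible variety of positive dimension over $\Q$. If $\Pic(V)$ is torsion-free and $V(\Q_p)\neq\emptyset$ for every prime $p$, then $\Q(V)$ is the quotient field of a norm-Euclidean domain whose only units are $\pm1$.
\end{Cor}

\begin{proof}
Here $\mu(K)=\{\pm1\}$. As $V$ is smooth, $V(\Q_p)$ is Zariski dense, and Lemma~\ref{perturb} embeds $K=\Q(V)$ into $\Q_p$. This gives a valuation $w_p$ which extends the $p$-adic valuation of $\Q$ and has residue field $\F_p$. The valuation $w_2$ satisfies Corollary~\ref{finite}$(b)$.

Suppose that all the valuations of $f$ are divisible by $\ell$. Considering the prime divisors of $V$ and using that $\Pic(V)$ is torsion-free, we get $f=cg^\ell$ with $c\in\Q^*$ and $g\in K^*$. Then $\ell\mid w_p(c)$ for all $p$, so $c\in\pm\Q^{*\ell}$. This proves Corollary~\ref{finite}$(a)$.
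\end{proof}

\begin{Ex}
The elliptic curve $y^2+y=x^3-x$ has no non-zero rational torsion point. By Corollary~\ref{variety}, its function field over $\Q$ is the quotient field of a norm-Euclidean domain with units $\pm1$.

The curve $y^2+y=x^3-x^2$ behaves differently. Its discriminant is $-11$, so its projective Weierstrass model $\mathcal X$ over $\Z$ is regular. The fibres of $\mathcal X$ are integral, and hence all vertical divisors are principal. The point $(0,0)$ has order $5$, and so it gives an element of order $5$ in $\Pic(\mathcal X)$. By Theorem~\ref{geom}, every Euclidean domain whose quotient field is the function field of this curve has infinitely many units.
\end{Ex}

\end{document}
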